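\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{notation*}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[proposition]
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}

\title{Involutions in ranked groups with a \textsc{ti}-subgroup:\\
a proof without coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

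\begin{document}
\maketitle

\begin{quote}
\emph{In any triangle the greater angle is subtended by the greater side.}
\hfill Euclid, I.19
\end{quote}

\begin{abstract}
Deloro and Wiscons proved that in a connected group of finite Morley rank and
odd type, some strongly real element escapes all conjugates of any given proper,
definable, connected, almost self-normalising \textsc{ti}-subgroup. The known
proofs construct a field. We give a short proof from the basic properties of
rank and degree alone: in a counterexample, conjugacy classes behave like
concentric spheres, and ordering them by size yields a definable partial order
with no maximal element. The assumption on the type can be weakened to the
existence of an involution.
\end{abstract}

\begin{center}
\S~\ref{S:intro}. Introduction \quad --- \quad \S~\ref{S:proof}. Theorem~A
\end{center}

\section{Introduction}\label{S:intro}

A group of finite Morley rank, or \emph{ranked group}, cannot resemble
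$\SO_3(\bR)$ too closely. Since the work of Nesin \cite{Nes}, Borovik--Poizat
\cite{BP} and Corredor \cite{Cor} on bad groups, this has been proved by
coordinatising a geometry and finding that the resulting field cannot be
algebraically closed. There is a more primitive obstruction: rotations can be
compared by their angles. We show that this comparison can be made in the
abstract group, in a few lines.

\subsection{An order and a theorem}

\paragraph{Spheres and planes.}
View $G=\SO_3(\bR)$ as real projective $3$-space, and let $I$ be its set of
involutions. The planes are the translates $gI$. The conjugacy class $a^G$ of a
rotation through an angle $\theta\in(0,\pi)$ is a sphere centred at $1$, whose
radius grows with $\theta$. Two things are visible:
\begin{itemize}
\item each sphere has a tangent plane, which meets it exactly once;
\item a plane meeting a sphere meets any larger one at least twice.
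\end{itemize}
So the set of planes meeting a sphere grows strictly with the sphere. Now $gI$
meets $a^G$ exactly when $g\in a^GI$. Hence the uniformly definable sets $a^GI$
form an infinite chain, which cannot happen in a ranked group. Our proof
consists in checking versions of these two observations in a hypothetical
counterexample.

\paragraph{The theorem.}
Call a subgroup $C$ of $G$ \textsc{ti} if any two distinct conjugates of $C$
intersect trivially, and \emph{almost self-normalising} if $[N_G(C):C]$ is
finite. Products of two involutions are called \emph{strongly real}.

\begin{theoremA}
Let $C$ be a proper, definable, connected subgroup of a connected ranked group
$G$, and assume that $C$ is \textsc{ti} and almost self-normalising. If $G$ has
an involution, then some strongly real element of $G$ lies in no conjugate
of~$C$.
\end{theoremA}

This is the ``Geometric Theorem'' of Deloro and Wiscons \cite{DW}, with one
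hypothesis fewer. They also require $G$ to be $U_2^\perp$, that is, to have no
infinite elementary abelian $2$-subgroup.

\paragraph{Earlier work.}
We know of two previous proofs. Both first place the involutions inside
conjugates of $C$, using the torality theorem of Burdges and Cherlin \cite{BC}
and the theory of decent tori \cite{Che}. Deloro and Wiscons then make $G$ into
a projective $3$-space, coordinatise it, embed $G$ in $\PGL_4(\mathbb K)$, and
apply a fixed point theorem. Zamour \cite[\S~2]{Zam} has a shorter derivation,
which quotes Bachmann's theorem \cite[Fact~8.15]{BN} to recognise the rotation
group of an anisotropic quadratic form over an interpretable field. Both need
Macintyre's theorem that infinite ranked fields are algebraically closed.

None of these results is used here, nor is any Sylow theory. Several ideas are
borrowed, however.
\begin{itemize}
\item The configuration reached in Proposition~\ref{p:local} is the one found
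in \cite{DW} and \cite{Zam}, and earlier in bad groups. From
Claim~\ref{c:unique} on, our derivation of it is close to theirs.
\item Claims~\ref{c:invert} and~\ref{c:covered}, which replace torality, are
genericity arguments of a familiar kind. Compare the treatment of cosets in
\cite{CJ} for the first, and of centralisers in \cite{BBC} for the second.
\item Regarding translates of $I$ as planes is taken from \cite{DW}, and is
classical in reflection geometry. That $\SO_3(\bR)$ itself defines an order is
well known; see \cite{NP}.
\end{itemize}
The step we believe to be new is Proposition~\ref{p:order}, which takes the
place of coordinatisation and of everything after it.

\subsection{A corollary}

The applications in \cite{DW} follow from Theorem~A just as they do there. The
first of them loses its $U_2^\perp$ hypothesis.

\begin{corollary*}
A connected ranked group which is partitioned by the conjugates of a proper,
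definable, connected subgroup has no involutions.
\end{corollary*}

Here and below, subgroups \emph{partition} a group if they cover it and have
pairwise trivial intersections.

\subsection{A guide to the prerequisites}\label{s:guide}

We write $x^g=g^{-1}xg$ and $X^G=\bigcup_{g\in G}X^g$. A definable subset of a
definable set $X$ is \emph{generic} in $X$ if it has the same rank; the empty
set has rank $-\infty$. We use only the following basic facts
\cite[Chapter~4 and \S\S~5.1--5.2]{BN}.
\begin{itemize}
\item A non-empty definable set has a finite rank and a finite degree, and has
rank $0$ exactly when it is finite. The rank of a finite union is the largest of
the ranks. If $Y\subseteq X$ have the same rank and degree, then
$\rk(X\setminus Y)<\rk X$.
\item If all fibres of a definable surjection $X\to Y$ have rank $r$, then
$\rk X=\rk Y+r$; if they have rank at most $r$, then $\rk X\le\rk Y+r$. In
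particular, a definable subgroup is generic exactly when it has finite index.
\item A \emph{connected} group, meaning one with no proper definable subgroup of
finite index, has degree $1$. So the intersection of two generic subsets of it
is generic.
\end{itemize}
The next two lemmas are standard; we prove them for completeness.

\begin{lemma}\label{l:generic}
Let $H$ be a definable subgroup of a ranked group $G$, and let $X$ be generic in
$H$. If $X\cap X^g=\emptyset$ for all $g\notin H$, then $X^G$ is generic in $G$.
\end{lemma}

\begin{proof}
If $x^g=y^h$ with $x,y\in X$, then $g\in Hh$. So the fibres of the conjugation
map $X\times G\to X^G$ have rank at most $\rk H=\rk X$, and $\rk X^G\ge\rk G$.
\end{proof}

\begin{lemma}\label{l:maximal}
A definable partial order on a non-empty definable subset of a ranked group has
a maximal element.
\end{lemma}

\begin{proof}
Otherwise, among non-empty definable subsets with no maximal element, choose $Q$
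of least rank $r$, and then of least degree. For $a\in Q$, the set
$\{b\in Q:b>a\}$ is another such subset, so it has the same rank and degree as
$Q$. Hence $\{b\in Q:b<a\}$ has rank less than $r$. Now $\{(a,b)\in Q^2:a<b\}$
has rank $2r$ by the first projection, and rank less than $2r$ by the second.
\end{proof}

\section{Theorem~A}\label{S:proof}

The proof has two independent parts.
\begin{itemize}
\item In \S~\ref{s:local}, Lemma~\ref{l:generic} shows that a counterexample
shares three properties with $\SO_3(\bR)$.
\item In \S~\ref{s:order}, which is pure group theory, these properties produce
an order contradicting Lemma~\ref{l:maximal}.
\end{itemize}
The corollary is derived in \S~\ref{s:corollary}.

\begin{notation*}
Let $I$ be the set of involutions of $G$. For $i\in I$, let $i^\perp$ be the set
of involutions other than $i$ which commute with $i$. Thus $j\in i^\perp$ if and
only if $i\in j^\perp$.
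\end{notation*}

\subsection{The configuration}\label{s:local}

\begin{proposition}\label{p:local}
In a counterexample to Theorem~A, the following hold.
\begin{enumerate}[(i)]
\item\label{i:partition}
$G$ is partitioned by subgroups $C_i$ $(i\in I)$ such that $C_i^g=C_{i^g}$. Each
$C_i$ is abelian and $2$-divisible, and its only involution is $i$.
\item\label{i:coset}
$i^\perp$ is a left coset of $C_i$, and no other left coset of $C_i$ contains
two involutions.
\item\label{i:meet}
$i^\perp\cap j^\perp\neq\emptyset$ for all $i,j\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=N_G(C)$ and $\Gamma=C^G$, so that $I\cdot I\subseteq\Gamma$. As $G$ is
connected and $N/C$ is finite, $C$ is not normal. In particular $C$ is
non-trivial, hence infinite. Letting $D,E$ denote conjugates of $C$, we make
three observations.
\begin{enumerate}[(a)]
\item\label{o:ti}
An element which centralises or inverts a non-trivial element of $D$ normalises
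$D$. This is the \textsc{ti} property, and we use it without mention.
\item\label{o:normal}
If $D$ normalises $E$, then $D=E$. Indeed $D\cap E$ then has finite index in
$D$, so it is non-trivial.
\item\label{o:generic}
Every set $X$ as in Lemma~\ref{l:generic} meets $\Gamma\setminus\{1\}$. Indeed,
the lemma applied to $C\setminus\{1\}\subseteq N$ shows that
$\Gamma\setminus\{1\}$ is generic in $G$. So it meets $X^G$, and it is invariant
under conjugation.
\end{enumerate}

\begin{claim}\label{c:invert}
Every involution $w\in N\setminus C$ inverts $C$.
\end{claim}

\begin{proofclaim}
Let $X=\{x\in wC:x^2\neq1\}$. For $x\in X$ we have $x\notin C$ and
$1\neq x^2\in C$. Since $C$ is \textsc{ti}, it follows that $X$ is disjoint from
$\Gamma$, and from $X^g$ whenever $g\notin N$. By~\ref{o:generic}, $X$ is not
generic in $N$. Hence $Y=C\setminus wX=\{c\in C:c^w=c^{-1}\}$ is generic in $C$.

Fix $y\in Y$. For $z$ in the generic set $Y\cap y^{-1}Y$ we have
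$z^{-1}y^{-1}=(yz)^w=y^{-1}z^{-1}$. So $C_C(y)$ is generic in $C$, and $y$ is
central in $C$. Therefore $Y$ is a subgroup, and $Y=C$.
\end{proofclaim}

\begin{claim}\label{c:covered}
$I\subseteq\Gamma$.
\end{claim}

\begin{proofclaim}
Suppose $w\in I\setminus\Gamma$, and let $H=C_G(w)$. Then $w$ is the only
involution of $H$, since a second one $v$ would make $w=v\cdot vw$ strongly
real. Also $H\cap\Gamma=\{1\}$. For if $1\neq x\in H\cap D$, then $w$ normalises
$D$ and inverts it by Claim~\ref{c:invert}, so $x$ is an involution and
$w=x\in\Gamma$.

Let $h\in H\cap H^g$, where $g\notin H$. Then $h$ centralises $ww^g\neq1$, which
lies in some $D$. So $h$ normalises $D$, and a positive power of $h$ lies in
$H\cap D=1$. The order of $h$ is odd, because $H\cap H^g$ has no involution.

Thus $X=H\setminus\bigcup_{g\notin H}H^g$ contains every element of $H$ which is
not of finite odd order. As $h$ and $hw$ cannot both have odd order for
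$h\in H$, we get $H=X\cup Xw$. So $X$ is generic in $H$, and it is disjoint from
$X^g$ for $g\notin H$. Now~\ref{o:generic} contradicts $H\cap\Gamma=\{1\}$.
\end{proofclaim}

\begin{claim}\label{c:unique}
$C$ is abelian and $2$-divisible, and has exactly one involution.
\end{claim}

\begin{proofclaim}
By Claim~\ref{c:covered}, every conjugate of $C$ has an involution. Take
involutions $v,w$ in distinct conjugates; we may assume $vw\in C$. Both
normalise $C$, and at least one, say $w$, lies in a conjugate $D\neq C$. By
Claim~\ref{c:invert}, $w$ inverts $C$, so $C$ is abelian.

Every involution of $C$ commutes with $w$, so it normalises $D$ and hence
inverts $D$. If $C$ had two involutions, their product would be a third, which
would both invert and centralise $D$. Then $D$, and so $C$, would have exponent
$2$, and all of $C$ would normalise $D$, against~\ref{o:normal}. Finally,
squaring is an endomorphism of the connected group $C$ with finite kernel, so it
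is onto.
\end{proofclaim}

For $i\in I$, let $C_i$ be the conjugate of $C$ containing $i$. We now have all
of~\ref{i:partition} except the equality $G=\Gamma$. Elements of $i^\perp$
normalise $C_i$ and lie outside it, so they invert it.

\begin{claim}\label{c:perp}
For involutions $i,j,k$ with $j\neq k$, one has $jk\in C_i$ if and only if
$j,k\in i^\perp$.
\end{claim}

\begin{proofclaim}
If $jk\in C_i$, then $j$ and $k$ normalise $C_i$, so they centralise $i$.
Neither equals $i$, as otherwise both would lie in $C_i$. Conversely, if
$j,k\in i^\perp$, then $C_i$ centralises $jk$. So $C_i$ normalises the conjugate
of $C$ containing $jk$, and equals it by~\ref{o:normal}.
\end{proofclaim}

If $i\neq j$, then $ij$ lies in some $C_k$, and $k\in i^\perp\cap j^\perp$ by
Claim~\ref{c:perp}. Since $|I|>1$, this proves~\ref{i:meet}, including the case
$i=j$. Any $j\in i^\perp$ inverts $C_i$ and lies outside it, so
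$jC_i\subseteq I$; with Claim~\ref{c:perp} this gives~\ref{i:coset}.

Last, let $x\in C_i$ and $y\in C_j$, and take $w\in i^\perp\cap j^\perp$. Then
$xy=xw\cdot wy\in I\cdot I\subseteq\Gamma$. So $\Gamma$ is a generic subgroup of
$G$, and $\Gamma=G$.
\end{proof}

\subsection{The order}\label{s:order}

\begin{proposition}\label{p:order}
Let $G$ be any group with involutions satisfying
\ref{i:partition}--\ref{i:meet}, and let $P=\{a\in G:a^2\neq1\}$. Then $P$ is
non-empty, and for each $a\in P$ there is $a'\in P$ with
$a^GI\subsetneq(a')^GI$.
\end{proposition}

\begin{proof}
By $2$-divisibility, every $C_i$ meets $P$. If $j\in i^\perp$, then $jC_i$
consists of involutions by~\ref{i:coset}. So $j$ inverts $C_i$, we have
$i^\perp=jC_i=C_ij$, and products of two elements of $i^\perp$ lie in $C_i$.
Moreover $j^c=jc^2$ for $c\in C_i$, so $C_i$ acts transitively on $i^\perp$ by
conjugation.

Call the sets $gI$ \emph{planes}; conjugation permutes them. In the two claims
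below, $a$ is any element of $P$, and $i$ is the involution with $a\in C_i$.

\begin{claim}[tangents]\label{c:tangent}
The plane $aiI$ meets $a^G$ in the single point $a$.
\end{claim}

\begin{proofclaim}
Certainly $a=ai\cdot i\in aiI$. Suppose that $a^g=aik$ with
$k\in I\setminus\{i\}$.

We first replace $g$ by an involution. Choose $v\in i^\perp$, then $m\in I$ with
$vg\in C_m$, then $w\in i^\perp\cap m^\perp$. The element
$u=wvg\in wC_m=m^\perp$ is an involution. As $wv\in C_i$ centralises $a$, we
have $a^u=a^g$.

Take $j\in i^\perp\cap k^\perp$. The involution $u$ inverts $a^{-1}a^u=ik$,
which is a non-trivial element of $C_j$. So $j^u=j$ by~\ref{i:partition}. Now
$aj\in i^\perp$ and $(aj)^u=a\cdot ik\cdot j$ are two distinct involutions in
$aC_j$. By~\ref{i:coset} we get $aC_j=j^\perp$, so $a$ is an involution: a
contradiction.
\end{proofclaim}

\begin{claim}[secants]\label{c:secant}
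Let $j\in i^\perp$ and $b\in C_j\cap P$. Then $ab\in P$, and every plane meeting
$a^G$ meets $(ab)^G$ in at least two points.
\end{claim}

\begin{proofclaim}
The coset $aC_j$ contains $a$, so it is neither $C_j$ nor $j^\perp$. Hence it
does not contain $1$, and by~\ref{i:coset} its only involution is $aj$. This
shows $ab\in P$.

Let $\Pi$ be a plane meeting $a^G$. Conjugating $\Pi$, we may assume $a\in\Pi$,
so that $\Pi=awI$ with $w\in I$. By~\ref{i:meet} and transitivity, some
$c\in C_i$ conjugates an element of $i^\perp\cap w^\perp$ to $j$. Replacing
$\Pi$ by $\Pi^c=aw^cI$, we may therefore assume $w\in j^\perp$. Then $wb$ and
$wb^{-1}$ are involutions, so $\Pi$ contains the two distinct points $ab$ and
$ab^{-1}=(ab)^i$.
\end{proofclaim}

Let $a'=ab$ be as in Claim~\ref{c:secant}. Every plane meeting $a^G$ meets
$(a')^G$. By Claim~\ref{c:tangent} applied to $a'$, some plane meets $(a')^G$
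exactly once, and by Claim~\ref{c:secant} that plane misses $a^G$. Since $gI$
meets a class $x^G$ if and only if $g\in x^GI$, we have
$a^GI\subsetneq(a')^GI$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
In a counterexample, order $P$ by declaring $a<a'$ when
$a^GI\subsetneq(a')^GI$. This partial order is definable. By
Propositions~\ref{p:local} and~\ref{p:order}, $P$ is non-empty and has no
maximal element, which contradicts Lemma~\ref{l:maximal}.
\end{proof}

\begin{remarks*}\leavevmode
\begin{itemize}
\item Proposition~\ref{p:order} involves no rank. It shows that in any group
with involutions satisfying \ref{i:partition}--\ref{i:meet}, the formula
``$x\in y^GI$'' of the pure language of groups has the strict order property. In
particular, no such group is stable.
\item In $\PGL_2(\bC)$, with $C$ a maximal torus, Claim~\ref{c:tangent} fails.
The class $a^G$ is then an open subset of a complex quadric, which a tangent
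plane cuts in two lines. The corresponding elements $ik$ are unipotent, and
these are the strongly real elements that Theorem~A predicts.
\end{itemize}
\end{remarks*}

\subsection{The corollary of Theorem~A}\label{s:corollary}

\begin{corollary*}
A connected ranked group which is partitioned by the conjugates of a proper,
definable, connected subgroup has no involutions.
\end{corollary*}

\begin{proof}
Let $C<G$ be the subgroup, which is \textsc{ti} and infinite, and let
$N=N_G(C)$. Sending each $x\neq1$ to the conjugate of $C$ containing it gives
$\rk G=(\rk G-\rk N)+\rk C$. So $C$ has finite index in $N$. Its conjugates
cover $G$, so by Theorem~A there are no involutions.
\end{proof}

\end{document}
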